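\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{conjecture}[lemma]{Conjecture}

\begin{document}

\title{Arcs, resultants and rigidity of Fano products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Birational superrigidity, Fano varieties, spaces of arcs,
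log canonical thresholds}

\maketitle

\section*{Introduction}

Birational superrigidity is one of the few properties that determine the whole
birational geometry of a rationally connected variety. This paper is about the
problem of passing this property from Fano varieties to their products.

A primitive Fano variety is a smooth complex Fano variety $X$ of dimension at
least three whose Picard group is generated by $K_X$. Pukhlikov conjectured in
\cite{products} that a product of birationally superrigid primitive Fano
varieties is birationally superrigid. He proved this when each factor satisfies
a further condition: $(X,D)$ is log canonical for every effective
$D\sim_{\QQ}-K_X$. The basic examples of superrigid varieties are the smooth
hypersurfaces of degree $n+1$ in $\PP^{n+1}$. For $n\geq 5$ the further condition
holds for a general such hypersurface, but it fails for special ones, for
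instance for the Fermat hypersurface.

We prove the conjecture for arbitrary smooth hypersurfaces, in a range that is
close to the best possible.

\begin{theorem}\label{hyp0}
For $1\leq i\leq q$, let $X_i\subset\PP^{n_i+1}$ be a smooth hypersurface of
degree $n_i+1$, and suppose that $n=\min_i n_i\geq 5$. If
$$\frac{1}{n-3}+\sum_{i=1}^q\frac{1}{n_i-3}\leq 1,$$
then $X_1\times\cdots\times X_q$ is birationally superrigid.
In particular, this holds whenever $q\leq n-4$.
\end{theorem}

It follows that the only rationally connected fibrations on such a product are
its projections, and that all its birational self-maps are biregular.

Some bound on the number of factors is necessary, so the conjecture cannot hold
without restriction. An elementary example (see Remark~\ref{sharp}) shows that a
product of Fermat hypersurfaces with $\sum_i1/n_i\geq 1$ is not superrigid. For
factors of the same dimension $n$, the values that we leave undecided are
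therefore $q=n-3$, $n-2$ and $n-1$.

For one factor, superrigidity is a theorem of de Fernex \cite{defernex}, which
completed a line of work started by Iskovskikh and Manin \cite{im}. Pukhlikov's
theorem on products has been applied to general members of several other
families, see \cite{pencils} and \cite{double}; for a version allowing singular
factors, see Theorem~1.28 in \cite{cs}. As far as we know, all earlier
superrigidity results for products require the above log canonicity condition on
every factor.

Zhuang \cite{zhuang} has shown that a smooth Fano complete intersection of index
one is superrigid if its dimension is at least ten times its codimension. Our
method applies to products of complete intersections as well.

\begin{theorem}\label{ci0}
For $1\leq i\leq q$, let $X_i\subset\PP^{n_i+r_i}$ be a smooth Fano complete
intersection of index one, codimension $r_i$ and dimension $n_i\geq 14r_i$. If
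$\sum_ir_i/n_i\leq 1/5$, then $X_1\times\cdots\times X_q$ is birationally
superrigid.
\end{theorem}

In both theorems one may add any number of factors of the kind considered by
Pukhlikov. The general statement is Theorem~\ref{main}.

As in \cite{products}, we remove the factors one at a time. The new difficulty is
that a movable linear system can now be too singular along special fibers of a
projection. We show that this excess is bounded by a small multiple of a
resultant, which is an effective divisor on the base. At each step we therefore
trade a small fraction of the linear system for a fixed divisor, and the
numerical hypothesis guarantees that the movable part lasts until the end. We
measure singularities by codimensions in spaces of arcs, using \cite{emy} and
\cite{elm}. These codimensions add along projections, and they can be estimated
on linear sections even in the presence of a negative multiple of the special
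fiber.

The first section contains the definitions, the general theorem and its
consequences. In the second section we collect what we need about arcs, and we
prove a local inequality. The third section establishes the estimate in terms of
resultants, and in the last one we prove the theorem.

\section{Birational superrigidity}

We work over $\CC$. The boundary of a pair may be a formal rational combination
of divisors and of ideals, and negative coefficients are allowed unless we say
that it is effective. For a divisor $E$ over a smooth variety, $A(E)$ denotes its
log discrepancy. A linear system is movable if it has no fixed components.

Let $V$ be a smooth projective rationally connected variety, and $\Sigma$ a
movable linear system on $V$. We denote by $c(\Sigma)$ the supremum of those
$c\geq 0$ for which $\Sigma+cK_V$ is pseudoeffective. We use the following
definition from \cite{products}.

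\begin{definition}
$V$ is birationally superrigid if for every movable linear system $\Sigma$ on $V$
and every birational morphism $W\to V$, with $W$ smooth and projective, the strict
transform $\Sigma_W$ satisfies $c(\Sigma_W)\geq c(\Sigma)$.
\end{definition}

For a primitive Fano variety $X$ we put $H=-K_X$. Such an $X$ is superrigid if and
only if $(X,\frac1m\Sigma)$ is canonical for every movable $\Sigma\subseteq|mH|$.
In this case every birational map from $X$ to a primitive Fano variety is an
isomorphism (see Theorem~1.26 in \cite{cs}). We will use the following known
results.

\begin{proposition}\label{known}
Let $X\subset\PP^{n+r}$ be a smooth Fano complete intersection of index one and
dimension $n\geq 3$.
\begin{enumerate}
\item[(i)] If $r=1$ or $n\geq 10r$, then $X$ is birationally superrigid
{\rm(\cite{defernex}, \cite{zhuang})}.
\item[(ii)] If $r=1$, then $(X,\frac{n}{n+1}D)$ is log canonical for every
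effective $D\sim_{\QQ}H$ {\rm(\cite{cheltsov})}.
\item[(iii)] If $Z$ is an effective cycle of codimension $e\in\{1,2\}$, rationally
equivalent to $bH^e$, then $\mult_xZ\leq b$ outside a closed subset of dimension
at most $er-1$ {\rm(\cite[Proposition~5]{hypersurfaces},
\cite[Proposition~2.1]{suzuki})}.
\end{enumerate}
\end{proposition}

Recall also that if $D$ is an effective $\QQ$-divisor on a smooth variety $X$, and
if $\mult_xD\leq 1$, then $(X,D)$ is log canonical at $x$.

The following is the superrigid case of Conjecture~1 in \cite{products}.

\begin{conjecture}
A product of birationally superrigid primitive Fano varieties is birationally
superrigid.
\end{conjecture}

\begin{definition}\label{admissible}
We say that $X$ is admissible of weight $\theta$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is a birationally superrigid primitive Fano variety such that
$(X,D)$ is log canonical for every effective $D\sim_{\QQ}H$, and $\theta=0$.
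\item[(b)] $X\subset\PP^{n+1}$ is a smooth hypersurface of degree $n+1$, with
$n\geq 5$, and $\theta=1/(n-3)$.
\item[(c)] $X\subset\PP^{n+r}$ is a smooth Fano complete intersection of index one
and dimension $n\geq 14r$, and $\theta=3r/(n-r)$.
\end{enumerate}
\end{definition}

In all cases $X$ is superrigid and $\theta\leq 1/2$. Our main result, proved in
Section~4, is the following.

\begin{theorem}\label{main}
Let $X_1,\ldots,X_q$ be admissible of weights $\theta_1,\ldots,\theta_q$. If
$\max_i\theta_i+\sum_i\theta_i\leq 1$, then $V=X_1\times\cdots\times X_q$ is
birationally superrigid.
\end{theorem}

\begin{remark}
The case when all weights are zero is Theorem~1 in \cite{products}.
Theorem~\ref{hyp0} is the case when all factors are of type (b). In the situation
of Theorem~\ref{ci0} we have $\theta_i\leq\frac{42}{13}\cdot\frac{r_i}{n_i}\leq
\frac{3}{13}$, hence $\max_i\theta_i+\sum_i\theta_i\leq\frac{3}{13}+\frac{42}{65}<1$.
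\end{remark}

\begin{corollary}
Let $V$ be as in Theorem~\ref{main}. Every dominant rational map from $V$ whose
general fiber is rationally connected is, up to a birational map of the target,
the projection onto a product of some of the factors. In particular, $V$ is not
rational. Every birational map between two such products is an isomorphism.
\end{corollary}

\begin{proof}
We follow the proof of Corollary~1 in \cite{products}. Let $\beta$ be such a map.
We may assume that its target and its fibers have positive dimension. Let $\Sigma$
be the pull-back of a very ample linear system. On a resolution $W$ of $\beta$ we
have $c(\Sigma_W)=0$, hence $c(\Sigma)=0$. Therefore $\Sigma$ has degree zero on
some factor, and $\beta$ factors through the projection that omits it. The induced
map has rationally connected general fiber, and the smaller product satisfies the
hypothesis of the theorem. The first assertion follows by induction on $q$.

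It follows that a birational map $V\dashrightarrow V'$ matches the function fields
of the partial products of $V$ with those of $V'$, preserving inclusions. It is
therefore a product of birational maps between factors, and these are isomorphisms.
\end{proof}

\begin{remark}\label{sharp}
Let $X_i\subset\PP^{n_i+1}$ be the Fermat hypersurface of degree $n_i+1$. It has a
hyperplane section $T_i$ with a point $x_i$ of multiplicity $n_i+1$. Let $N_i$ be a
general hyperplane section through $x_i$. The divisors $N_j+\sum_{i\neq j}T_i$, for
$1\leq j\leq q$, span a movable system $\Sigma\subseteq|-K_V|$. Let $N$ be the least
common multiple of the $n_i$. Consider the weighted blow-up of $(x_1,\ldots,x_q)$ in
which the local coordinates of $X_i$ have weight $N/n_i$. Its exceptional divisor
$E$ satisfies
$$A(E)=qN,\qquad \ord_E\Sigma=qN+N\Big(\sum_i\frac1{n_i}-1\Big).$$
Suppose that $\sum_i1/n_i\geq 1$. On a model $W$ containing $E$, the class
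$K_W+\Sigma_W$ is a combination of exceptional divisors in which $E$ has negative
coefficient. Hence it is not pseudoeffective, and $V$ is not superrigid.
\end{remark}

\section{Cylinders and log canonical pairs}

Let $X$ be a smooth variety, with jet schemes $X_m$ and space of arcs $X_\infty$. By
a \emph{cylinder} we always mean the inverse image $U\subseteq X_\infty$ of an
irreducible closed subset $U_m\subseteq X_m$. Its codimension is
$\codim(U_m,X_m)$, and its center is the closure of its image in $X$. For a function
or an ideal, $\ord_U$ denotes the minimal order along an arc in $U$, which is the
order along a general arc. This is a valuation, and we extend it by linearity to
boundaries. For a linear system we use its base ideal.

The next proposition recalls the relation with log discrepancies. Part (i) is in
\cite[\S2]{elm}, part (ii) follows from Theorem~2.6 and Remark~2.7 in \cite{emy},
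and part (iii) is contained in Corollary~1.8 there.

\begin{proposition}\label{arcs}
Let $X$ be a smooth variety.
\begin{enumerate}
\item[(i)] For every divisor $E$ over $X$ there is a cylinder $U$ with
$\ord_U=\ord_E$ and $\codim U=A(E)$.
\item[(ii)] If $(X,\Theta)$ is log canonical on an open set meeting the center of a
cylinder $U$, then $\ord_U\Theta\leq\codim U$. If all log discrepancies of
$(X,\Theta)$ over this open set are at least $1$, and the center is not $X$, then
$\ord_U\Theta\leq\codim U-1$.
\item[(iii)] Let $D\subset X$ be a smooth divisor, not contained in the support of
an effective boundary $\Theta$. If $(D,\Theta\vert_D)$ is log canonical at a point,
then so is $(X,D+\Theta)$.
\end{enumerate}
\end{proposition}

We need also a version for families. Let $T\subseteq\AA^1=\Spec\CC[t]$ be an open
neighbourhood of $0$, and $f\colon\cY\to T$ a smooth morphism, with fiber $Y_0$ over
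$0$. We consider the formal sections of $f$, that is, the arcs $\gamma$ with
$f\circ\gamma=t$. Their $m$-jets form a smooth variety, and we define cylinders of
sections, their codimensions and their orders as before. Note that $\ord_UY_0=1$.
When $\cY=X\times T$, the space of formal sections is $X_\infty$. In this way a
cylinder in $X_\infty$ assigns an order to a function depending on $t$.

\begin{lemma}\label{sections}
If $U$ is a cylinder of sections, and $(\cY,\Theta)$ is log canonical on an open set
meeting its center, then $\ord_U\Theta\leq\codim U+1$.
\end{lemma}

\begin{proof}
Every arc in $\cY$ along which $f$ has order one can be written uniquely as
$\gamma\circ\sigma$, with $\gamma$ a formal section and $\sigma$ a power series of
order one. The same holds for jets. Hence the closure of the set of all
$\gamma\circ\sigma$, with $\gamma\in U$, is a cylinder in $\cY_\infty$ of codimension
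$\codim U+1$. It has the same orders as $U$, and we apply Proposition~\ref{arcs}(ii).
\end{proof}

Let $B$ and $X$ be smooth, and let $U\subseteq(B\times X)_\infty$ be a cylinder. The
closure of its image in $B_\infty$ is a cylinder $U_B$, which we call its projection.
A function on $B$ has the same order along $U$ and along $U_B$.

\begin{lemma}\label{fiber}
Given finitely many nonzero functions $g$ on $B$, there are $\gamma\in U_B$ and a
cylinder $U'\subseteq X_\infty$ such that $\{\gamma\}\times U'\subseteq U$,
$$\codim U'=\codim U-\codim U_B,$$
and $\ord_\gamma g=\ord_{U_B}g$ for each of the given functions.
\end{lemma}

\begin{proof}
Take $m$ larger than all $\ord_{U_B}g$, and such that $U$ is the inverse image of
$U_m\subseteq B_m\times X_m$. Let $\gamma$ be a lift of a general point in the image
of $U_m$ in $B_m$. We take for $U'$ the inverse image of a component of the fiber of
$U_m$ over this point.
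\end{proof}

The same proof applies to sections of line bundles, and to formal power series if
the center of $U_B$ is a point.

\begin{lemma}\label{line}
Let $U\subseteq\AA^1_\infty$ be a cylinder of codimension $A$ with center the origin,
and let $y$ be the coordinate on $\AA^1$. For $f$, $f_1$, $f_2\in\CC[[y,t]]$, we have
$$\ord_Uf\leq A\cdot\ord_yf(y,0),\qquad
\ord_Uf_1\cdot\ord_Uf_2\leq A\cdot\dim\CC[[y,t]]/(f_1,f_2).$$
\end{lemma}

\begin{proof}
Let $w$ be the first index for which the coefficient of $t^w$ is not constant on $U$,
so $1\leq w\leq A$. The arcs in $U$ have the form $c(t)+\eta t^w+\cdots$, where $c$ is
a fixed polynomial with $c(0)=0$, and $\eta$ takes infinitely many values. Hence
$\ord_U$ is the monomial valuation with weight $w$ on $y-c$ and weight $1$ on $t$.
This gives the first inequality. For the second one, substitute $y-c=z^w$. The
colength is multiplied by $w$, and $f_i$ becomes a series of multiplicity $\ord_Uf_i$.
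\end{proof}

We can now prove the local inequality that we will use. It is a variant of Corti's
inequality for a movable system near a fiber \cite{corti}, in which the two divisors
need not be general members of a linear system. The splitting of an intersection
into a horizontal and a vertical part is due to Pukhlikov (see the introduction of
\cite{products}).

\begin{proposition}\label{local}
Let $X_0$ be a smooth divisor on a smooth variety $\cX$ of dimension at least three.
Let $S_1$, $S_2$ be effective divisors without common components, neither containing
$X_0$. Write $S_1\cdot S_2=Z^h+Z^v$, where $Z^v$ consists of the components that lie
in $X_0$. Suppose that at a point $z\in X_0$ we have
$$\mult_z(S_i\cdot X_0)\leq m,\qquad\mult_z(Z^h\cdot X_0)\leq m^2,\qquad
\mult_zZ^v\leq\kappa m^2.$$
Then $\big(\cX,\frac1m(S_1+S_2)+(1-\kappa)X_0\big)$ is log canonical at $z$.
\end{proposition}

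\begin{proof}
Choose local coordinates $(f,u,x,y)$ at $z$, where $f$ defines $X_0$ and $u$ is a
tuple. We take the plane $\{f=u=0\}$ and the $y$-axis to be general in $X_0$. The
divisor $S_i$ is formally defined by a Weierstrass polynomial $s_i$ in $y$, of degree
at most $m$. Let $P(f,u,x)$ be the resultant of $s_1$ and $s_2$ with respect to $y$.
Its divisor is the push-forward of $Z^h+Z^v$ by the map forgetting $y$. By the
projection formula we have $P=f^kP'$, where
$$k=\mult_zZ^v\leq\kappa m^2,\qquad
\ord_xP'(0,0,x)=\mult_z(Z^h\cdot X_0)\leq m^2.$$

It is enough to consider a divisor $E$ with center $z$. Let $U$ be the corresponding
cylinder, which we view in the arc space of an affine space by means of the
coordinates. Let $U_1$ be its projection forgetting $y$, and $U_0$ the projection of
$U_1$ forgetting $x$. We put
$$A_2=\codim U-\codim U_1,\qquad A_1=\codim U_1-\codim U_0,\qquad N=\ord_Uf.$$
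Note that $A_2\geq1$. Since $\codim U_0\geq N$, we have $A(E)\geq A_1+A_2+N$.

Let $v_i=\frac1m\ord_Us_i$. Lemmas~\ref{fiber} and~\ref{line}, applied to the
variable $y$, give
$$v_i\leq A_2,\qquad m^2v_1v_2\leq A_2\cdot\ord_{U_1}P.$$
Applied to the variable $x$, they give $\ord_{U_1}P'\leq m^2A_1$. Therefore
$v_1v_2\leq A_2(A_1+\kappa N)$. As $(A_2-v_1)(A_2-v_2)\geq 0$, we deduce
$$v_1+v_2\leq A_2+\frac{v_1v_2}{A_2}\leq A_1+A_2+\kappa N\leq A(E)-(1-\kappa)N,$$
which is the required inequality.
\end{proof}

\section{Complete intersections and resultants}

We first bound orders along cylinders for a pair that is log canonical off a small
subset. The use of Nadel vanishing on a linear section, to bound the colength of a
multiplier ideal, comes from \cite{defernex} and \cite{zhuang}. We need a version of
this argument for families, in which a multiple of the special fiber is subtracted.

For positive integers $k$ and $L$, let $\nu(k,L)$ be the minimum of
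$$\#\{\alpha\in\NN^k\mid w_1\alpha_1+\cdots+w_k\alpha_k\leq L\}$$
over all positive real weights $w_i$ with $\sum_iw_i=k$. Suppose that an ideal $J$
defines a finite subscheme of a smooth $k$-dimensional variety $Y$. We have
\begin{equation}\label{colength}
\big(Y,\tfrac kL\cdot J\big)\ \text{not log canonical}\quad\Longrightarrow\quad
\dim_{\CC}\cO_Y/J\geq\nu(k,L).
\end{equation}
This is proved by degeneration to a monomial ideal, see \cite{dfem} and
\cite[\S3]{zhuang}.

\begin{lemma}\label{count}
We have $\nu(k,L)>\binom{k+r+\ell}{\ell}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $r=1$, $\ell=2$, $L=4$ and $k\geq 4$;
\item[(ii)] $r\geq 1$, $0\leq\ell\leq 2r$, $L=\ell+r+1$ and $k\geq 12r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We think of the $\alpha$ as monomials. Over an orbit of the cyclic permutations of the
variables, the average weight equals the degree. Hence in each degree $j\leq L$ the
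proportion of monomials of weight at most $L$ is at least $1/k$. By Markov's
inequality it is also at least $1-j/L$. In case (i) this gives
$$\nu(k,4)\geq1+\frac34k+\frac12\binom{k+1}2+\frac14\binom{k+2}3
+\frac1k\binom{k+3}4.$$
The right-hand side exceeds $\binom{k+3}2$ by $(2k^3+3k^2-23k-42)/24$, which is
positive for $k\geq 4$. In case (ii) we get
$$\nu(k,L)\geq\frac1k\binom{k+L}L
=\frac{k+L}{kL}\binom{k+r+\ell}{\ell}\prod_{i=1}^r\frac{k+i}{\ell+i},$$
and the last product is at least $4^r\geq3r+1\geq L$.
\end{proof}

In what follows we write $\cX=X\times T$ and $X_0=X\times\{0\}$, and we shrink $T$
around $0$ when necessary.

\begin{proposition}\label{nadel}
Let $X\subset\PP^{n+r}$ be a smooth Fano complete intersection of index one and
dimension $n$. Let $\Delta\sim_{\QQ}eH$ be an effective $\QQ$-divisor on $\cX$, with
$e$ a positive integer, and let $\kappa\geq0$ be rational. Suppose that
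$(\cX,\Delta+(1-\kappa)X_0)$ is log canonical at all points of $X_0$ outside a closed
subset of dimension at most $c$, where $0\leq c<n$. Put $k=n-c$ and $\ell=c+e-1$, and
suppose that $\nu(k,L)>\binom{k+r+\ell}{\ell}$. Then every cylinder
$U\subseteq X_\infty$ of codimension $A$ satisfies
$$\ord_U\Delta\leq\kappa+\Big(1+\frac Lk\Big)A.$$
If the center of $U$ is a point, then we may replace $A$ by $A-c$.
\end{proposition}

\begin{proof}
We first pass to a linear section. Write $U$ as the inverse image of
$U_m\subseteq X_m$, and fix a jet $\gamma\in U_m$, lying over $x\in X$. In an affine
chart $\{x_0\neq0\}$ containing $x$, represent $\gamma$ by polynomials $\gamma_i(t)$.
Let $\cY\subseteq\cX$ be cut out by $c$ general linear combinations of the sections
$x_i-\gamma_i(t)x_0$. The only base point of these sections on $X_0$ is $x$. The fiber
$Y_0$ is a general linear section of $X$ through $x$, so we may assume that $\cY$ is
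smooth over $T$, of relative dimension $k$. Let
$$\Theta=\Delta\vert_{\cY}+(1-\kappa)Y_0.$$
By Bertini's theorem, $(\cY,\Theta)$ is log canonical at all but finitely many points
of $Y_0$.

The $m$-jets of sections of $\cY$ form a smooth variety of dimension $k(m+1)$. It
contains $\gamma$, and near $\gamma$ it is cut out in $X_m$ by $c(m+1)$ equations. Hence
its intersection with $U_m$ has a component of codimension at most $A$ in it. If the
center of $U$ is the point $x$, then $c$ of these equations vanish on $U_m$, and the
codimension is at most $A-c$. We obtain a cylinder $U'\subseteq U$ of sections of $\cY$,
whose codimension $A'$ is at most $A$, respectively $A-c$. Since
$\ord_U\Delta\leq\ord_{U'}\Delta$, it is enough to show that
$$\lambda:=\ord_{U'}\Delta-\kappa-A'\leq\frac LkA'.$$

Fix an integer $N\geq\kappa$. Let $J$ be the multiplier ideal of the effective divisor
$(1-\epsilon)\Theta+NY_0$, for $0<\epsilon\ll1$; it does not depend on $\epsilon$. Put
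$J'=(J:t^N)$. A local function $g\neq0$ lies in $J'$ if and only if all log discrepancies
of $(\cY,(1-\epsilon)\Theta-\divi g)$ are positive. It follows that $J_0=J'\cO_{Y_0}$
defines a finite subscheme of $Y_0$. Moreover, Lemma~\ref{sections} gives
$$\ord_{U'}J'\geq(1-\epsilon)\ord_{U'}\Theta-A'-1.$$
Letting $\epsilon$ go to zero, we get $\ord_{U'}J'\geq\lambda$.

We next bound the colength of $J_0$. We have $K_{\cY}\sim(c-1)H$ and $Y_0\sim0$, so
$$\ell H-K_{\cY}-(1-\epsilon)\Theta-NY_0\sim_{\QQ}\epsilon eH$$
is ample. As $\cY$ is projective over the affine curve $T$, Nadel vanishing
(see \cite[\S9.4]{lazarsfeld}) shows that the first of the following maps is surjective:
$$H^0(\cO_{\cY}(\ell))\longrightarrow H^0\big((\cO_{\cY}/J)(\ell)\big)
\xleftarrow{\ t^N\ }H^0\big((\cO_{\cY}/J')(\ell)\big).$$
The second one is injective by the definition of $J'$. Localize at $0\in T$. The module
on the left becomes free of rank at most $h=\binom{k+r+\ell}{\ell}$, since the fibers of
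$\cY$ are complete intersections in $\PP^{k+r}$. Over a discrete valuation ring, a
subquotient of such a module is generated by $h$ elements. The subscheme defined by $J'$
is finite over a neighbourhood of $0$, hence the minimal number of generators of the
module on the right is $\dim_{\CC}\cO_{Y_0}/J_0$. We conclude that
$$\dim_{\CC}\cO_{Y_0}/J_0\leq h<\nu(k,L).$$

By (\ref{colength}), the pair $(Y_0,\frac kL\cdot J_0)$ is log canonical.
Proposition~\ref{arcs}(iii) implies that $(\cY,Y_0+\frac kL\cdot J')$ is log canonical
along $Y_0$. Lemma~\ref{sections} now gives $\frac kL\ord_{U'}J'\leq A'$, hence
$\lambda\leq\frac LkA'$.
\end{proof}

The number $\kappa$ will be supplied by a resultant. Let $X\subset\PP^{n+r}$ be as above,
of degree $d$. We consider tuples consisting of $s_1,s_2\in H^0(X,\cO(m))$ and of $n-1$
linear forms $\underline l$. Those having a common zero on $X$ form a hypersurface,
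whose equation is the resultant $\Res(s_1,s_2,\underline l)$ (see
\cite[Chapter~3]{gkz}). It is homogeneous of degree $dm$ in each of $s_1$ and $s_2$. Its
divisor is the push-forward of the universal zero scheme. Hence if a tuple with
coefficients in $\CC[[t]]$ has a zero scheme of finite length in
$X\times\Spec\CC[[t]]$, then this length is $\ord_t\Res$.

We call $s\in H^0(X,\cO(mH))[[t]]$ \emph{primitive of degree $m$} if it is nonzero
modulo $t$.

\begin{proposition}\label{fiber_estimate}
Let $X$ be admissible of weight $\theta$, and let $U\subseteq X_\infty$ be a cylinder of
codimension $A$. Suppose that $\ord_Us>mA$ for some $m$ and some primitive $s$ of degree
$m$. Then $\theta>0$, and there are numbers $\tau$ and $\tau'$, depending only on $X$,
$\theta$ and $A$, with the following properties.
\begin{enumerate}
\item[(i)] $(1-2\theta)\tau+\theta\tau'\leq A-2\theta$.
\item[(ii)] $\ord_Us\leq m\tau$ for every primitive $s$, of any degree $m$.
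\item[(iii)] For primitive $s_1$, $s_2$ of the same degree $m\geq1$, and for any constant
linear forms $\underline l$, we have
$$\ord_Us_1+\ord_Us_2\leq m\tau'+\frac1{dm}\ord_t\Res(s_1,s_2,\underline l).$$
\end{enumerate}
\end{proposition}

\begin{proof}
In (iii) we may assume that the resultant is nonzero. Truncating at a high power of $t$
does not change any of the orders involved, so we may assume that all sections are
polynomial in $t$. They define divisors $S$, $S_1$, $S_2$ on $\cX$ that do not contain
$X_0$.

By Proposition~\ref{arcs}(iii) and Lemma~\ref{sections}, if $(X,\frac bmS\vert_{X_0})$ is
log canonical at a general point of the center of $U$, then $b\cdot\ord_Us\leq mA$. With
$b=1$, this shows that our hypothesis excludes case (a) of Definition~\ref{admissible}.
Together with Proposition~\ref{known}(iii), it also shows that the center of $U$ has
dimension at most $r-1$, where $r=1$ in case (b). In particular, $A\geq n-r+1$.

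Consider now $S_1$ and $S_2$. As the resultant is nonzero, they have no common component
over a neighbourhood of $0$. Write $S_1\cdot S_2=Z^h+Z^v$ as in Proposition~\ref{local}.
The cycle $Z^h\cdot X_0$ is rationally equivalent to $m^2H^2$, and $Z^v$ is a divisor on
$X_0$, say $Z^v\sim\kappa m^2H$. A general curve section of $X_0$ misses $Z^h$, so for
general linear forms the resultant has order $Z^v\cdot H^{n-1}=\kappa m^2d$. For special
linear forms the order can only be larger, hence
\begin{equation}\label{kappa}
\kappa\leq\frac1{dm^2}\ord_t\Res(s_1,s_2,\underline l).
\end{equation}
By Proposition~\ref{known}(iii), the hypotheses of Proposition~\ref{local} hold outside a
closed subset of $X_0$ of dimension at most $2r-1$. We may therefore apply
Proposition~\ref{nadel} to $\Delta=\frac1m(S_1+S_2)$, with
$$e=2,\qquad c=2r-1,\qquad k=n-2r+1,\qquad\ell=2r.$$

In case (b) the center of $U$ is a point, and Lemma~\ref{count}(i) allows $L=4$. Using
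(\ref{kappa}) for (iii), and Proposition~\ref{known}(ii) for (ii), we can take
$$\tau=\frac{n+1}nA,\qquad\tau'=\frac{n+3}{n-1}(A-1).$$
After multiplication by $n-3$, inequality (i) reads
$$\frac{(n-5)(n+1)}nA+\frac{n+3}{n-1}(A-1)\leq(n-3)A-2.$$
This is an equality for $A=n$. The coefficient of $A$ on the left is
$n-3-\frac5n+\frac4{n-1}$, which is at most $n-3$ since $n\geq5$. Hence (i) holds for all
$A\geq n$.

In case (c), Lemma~\ref{count}(ii) allows $L=3r+1\leq k/3$, so we can take
$\tau'=\frac43A$. For (ii) we apply Proposition~\ref{nadel} to $\frac1mS$, with $e=1$,
$\kappa=0$, $c=\ell=r-1$ and $L=2r$. Its hypotheses hold by
Propositions~\ref{known}(iii) and~\ref{arcs}(iii), and by Lemma~\ref{count}(ii). We get
$\tau=(1+\delta)A$, where $\delta=2r/(n-r+1)$. Since $\delta\leq\frac23\theta$ and
$\delta A\geq1$, we have
$$(1-2\theta)\tau+\theta\tau'=A+\Big(\delta-\frac23\theta\Big)A-2\theta\delta A
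\leq A-2\theta.$$
\end{proof}

We now put this estimate over a base. Let $B$ be a smooth projective variety, and $X$ an
admissible variety. A $\QQ$-divisor on $B\times X$ has \emph{degree} $a$ if it is
$\QQ$-linearly equivalent to $\Lambda+aH$, with $\Lambda$ pulled back from $B$. For a
cylinder $C\subseteq B_\infty$ we put $\overline C=C\times X_\infty$. Write a section of a
line bundle on $B\times X$ as $s=\sum_if_i\otimes g_i$, where the $g_i$ are linearly
independent sections on $X$. We have
\begin{equation}\label{content}
\ord_{\overline C}s=\min_i\ord_Cf_i=\ord_C\big(s\vert_{B\times\{y\}}\big)
\qquad\text{for general }y\in X.
\end{equation}

Suppose that $X$ has positive weight. Let $F$ and $G$ be effective $\QQ$-divisors without
common components, both $\QQ$-linearly equivalent to $\Lambda+aH$, with $a>0$. Write
$F=\frac1N\divi s_1$ and $G=\frac1N\divi s_2$, for sections of the same line bundle, and
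put $m=Na$. For general $\underline l$, the resultant $\Res(s_1,s_2,\underline l)$ is a
nonzero section of $2dmN\Lambda$ on $B$. We make such choices, and define
$$R(F,G)=\frac1{2dmN}\divi\Res(s_1,s_2,\underline l)\sim_{\QQ}\Lambda.$$
The homogeneity of the resultant and (\ref{content}) show that for every cylinder
$C\subseteq B_\infty$, we have
\begin{equation}\label{res_lower}
2\ord_CR(F,G)\geq\ord_{\overline C}(F+G).
\end{equation}

Let $U\subseteq(B\times X)_\infty$ be a cylinder, with projection $C\subseteq B_\infty$,
and put $A=\codim U-\codim C$. We call $U$ \emph{ordinary} if every effective
$\QQ$-divisor $\Delta$ on $B\times X$, of any degree $a$, satisfies
$$\ord_U\Delta\leq\ord_{\overline C}\Delta+aA.$$

\begin{theorem}\label{relative}
Let $X$ be admissible of weight $\theta$. If $U$ is not ordinary, then $\theta>0$.
Moreover, for $F$ and $G$ as above, and for every effective $\QQ$-divisor $\Delta$ of
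degree $(1-2\theta)a$, we then have
$$\ord_U(\Delta+\theta F+\theta G)\leq
\ord_{\overline C}\Delta+2\theta\ord_CR(F,G)+a(A-2\theta).$$
\end{theorem}

\begin{proof}
Fix a divisor $\Delta_0$ showing that $U$ is not ordinary, and choose sections defining
multiples of $\Delta_0$, $\Delta$, $F$ and $G$. For $F$ and $G$ we use the sections in the
definition of $R(F,G)$. Apply Lemma~\ref{fiber} to the coefficients $f_i$ of these four
sections and to the resultant. We get $\gamma\in C$ and a cylinder
$U'\subseteq X_\infty$ of codimension $A$. By (\ref{content}), each of the four sections
$s$ restricts over $\gamma$ to $t^gs'$, with $g=\ord_{\overline C}s$ and $s'$ primitive.
Since $\{\gamma\}\times U'\subseteq U$, we have
$$\ord_Us\leq\ord_{\overline C}s+\ord_{U'}s'.$$
For $\Delta_0$, this shows that $U'$ satisfies the hypothesis of
Proposition~\ref{fiber_estimate}. Hence $\theta>0$. Parts (ii) and (iii) of that
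proposition, together with the homogeneity of the resultant, give
$$\ord_U\Delta\leq\ord_{\overline C}\Delta+(1-2\theta)a\tau,\qquad
\ord_U(F+G)\leq2\ord_CR(F,G)+a\tau'.$$
We conclude by part (i).
\end{proof}

\section{Superrigidity of products}

Let $V=X_1\times\cdots\times X_q$ be as in Theorem~\ref{main}, and let $H_i$ be the
pull-back of $-K_{X_i}$. We will deduce the theorem from the following statement.

\begin{theorem}\label{divisor}
Let $\Sigma\subseteq|\sum_ia_iH_i|$ be a movable linear system on $V$, where
$a_1\geq\cdots\geq a_q>0$. Given finitely many divisors $E$ over $V$, there is an
effective $\QQ$-divisor $D\sim_{\QQ}K_V+\frac1{a_q}\Sigma$ such that for each of them
$$\frac1{a_q}\ord_E\Sigma\leq A(E)-1+\ord_ED.$$
\end{theorem}

\begin{proof}
For $0\leq j\leq q$, we put $V_j=X_1\times\cdots\times X_j$ and
$\Lambda_j=\sum_{i\leq j}a_iH_i$, so $V_0$ is a point. We also put
$$w_j=\max_i\theta_i+\sum_{i>j}\theta_i.$$
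By hypothesis, $\theta_j\leq w_j\leq1-\theta_j$ for $j\geq1$. Let
$I=\{j\mid\theta_j>0\}$.

For each given $E$, choose a cylinder in $V_\infty$ as in Proposition~\ref{arcs}(i), and
let $U_j^E$ be its projection to $(V_j)_\infty$. Let $\cU_j$ be the finite set of all
cylinders
$$U_i^E\times(X_{i+1})_\infty\times\cdots\times(X_j)_\infty,\qquad0\leq i\leq j.$$
If $C\in\cU_{j-1}$, then $\overline C=C\times(X_j)_\infty$ lies in $\cU_j$.

\smallskip
\noindent\emph{Construction of $D$.}
By descending induction on $j$, we define on $V_j$ a movable system
$\Sigma_j\subseteq|\Lambda_j|$ and an effective $\QQ$-divisor
$Q_j\sim_{\QQ}w_j\Lambda_j$. We also define, for every $S\subseteq I$, an effective
$\QQ$-divisor $Q_j^S\sim_{\QQ}w_j^S\Lambda_j$. We start with $\Sigma_q=\Sigma$, with $Q_q$
equal to $w_q$ times a member of $\Sigma$, and with $Q_q^S=0$ and $w_q^S=0$.

Given these data on $V_j$, let $F_j$ be a general member of $\Sigma_j$. It has no common
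component with $Q_j$, and $\ord_UF_j=\ord_U\Sigma_j$ for all $U\in\cU_j$. For $j\in I$, we
put
$$G_j=\frac1{w_j}Q_j,\qquad R_j=R(F_j,G_j)\sim_{\QQ}\Lambda_{j-1}.$$
Choose a general point $y\in X_j$, and denote restriction to $V_{j-1}\times\{y\}$ by a
prime. The system $\Sigma_{j-1}:=\Sigma_j'$ is movable. By (\ref{content}), we may assume
that for all $C\in\cU_{j-1}$ the orders of $\Sigma_j$, $Q_j$ and $Q_j^S$ along
$\overline C$ are equal to the orders of their restrictions along $C$. We define
$$Q_{j-1}=\Big(1-\frac{\theta_j}{w_j}\Big)Q_j'+2\theta_jR_j\quad\text{if }j\in I,$$
$$Q_{j-1}^S=\Big(1-\frac{\theta_j}{w_j}\Big)(Q_j^S)'+2\theta_jR_j\quad\text{if }j\in S.$$
If $j\notin I$ we put $Q_{j-1}=Q_j'$, and if $j\notin S$ we put $Q_{j-1}^S=(Q_j^S)'$. Thus
$w_{j-1}^S=(1-\theta_j/w_j)w_j^S+2\theta_j$ for $j\in S$, and $w_{j-1}^S=w_j^S$ otherwise.
By induction,
\begin{equation}\label{weights}
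w_j^S\leq w_j,\qquad w_j^S\leq2\sum_{i\in S,\,i>j}\theta_i.
\end{equation}

Let $P_j=(1-w_j)F_j+Q_j\sim_{\QQ}\Lambda_j$. Pulling these divisors back to $V$, we put
$$D=\sum_{j=1}^{q-1}\Big(\frac1{a_{j+1}}-\frac1{a_j}\Big)P_j.$$
This is effective. The coefficient of $H_i$ in its class is $a_i/a_q-1$, so
$D\sim_{\QQ}K_V+\frac1{a_q}\Sigma$.

\smallskip
\noindent\emph{A comparison.}
For $U\in\cU_j$, let
$$x_j(U)=\ord_UQ_j-w_j\ord_U\Sigma_j,\qquad x_j^S(U)=\ord_UQ_j^S-w_j^S\ord_U\Sigma_j.$$
We claim that
\begin{equation}\label{compare}
x_j^S(U)\leq x_j(U)\qquad\text{for all }U\in\cU_j.
\end{equation}
For $j=q$ we have $x_q^S=0\leq x_q$. Assume the claim for $j$, and let $C\in\cU_{j-1}$. If
$j\notin I$, then both sides for $C$ are the same as for $\overline C$. If $j\in I$, then
\begin{equation}\label{recursion}
x_{j-1}(C)=\Big(1-\frac{\theta_j}{w_j}\Big)x_j(\overline C)
+2\theta_j\big(\ord_CR_j-\ord_C\Sigma_{j-1}\big).
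\end{equation}
When $j\in S$, the same formula holds for $x^S$, and the claim follows since
$\theta_j\leq w_j$. When $j\in I\setminus S$, we use (\ref{res_lower}), which gives
$$2\big(\ord_CR_j-\ord_C\Sigma_{j-1}\big)\geq x_j(\overline C)/w_j.$$
By (\ref{recursion}), we get
$x_{j-1}(C)\geq x_j(\overline C)\geq x_j^S(\overline C)=x_{j-1}^S(C)$. This proves
(\ref{compare}).

\smallskip
\noindent\emph{The inequality for one factor.}
Fix now one of the divisors $E$, and write $U_j=U_j^E$ and
$A_j=\codim U_j-\codim U_{j-1}$. We have $A_j\geq0$ and $\sum_jA_j=A(E)$. Let $S$ be the
set of those $j$ for which $U_j$ is not ordinary over $V_{j-1}$. By
Theorem~\ref{relative}, we have $S\subseteq I$. Put
$$\mu_j=\ord_{U_j}\Sigma_j,\qquad
p_j=\ord_{U_j}\big((1-w_j^S)F_j+Q_j^S\big)=\mu_j+x_j^S(U_j),$$
and $p_0=0$. We have $p_q=\ord_E\Sigma$, and (\ref{compare}) gives $p_j\leq\ord_EP_j$.
Summation by parts yields
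\begin{equation}\label{abel}
\frac1{a_q}\ord_E\Sigma-\ord_ED\leq\sum_{j=1}^q\frac{p_j-p_{j-1}}{a_j}.
\end{equation}

If $j\notin S$, then $U_j$ is ordinary, hence
\begin{equation}\label{step1}
p_j-p_{j-1}\leq a_jA_j.
\end{equation}
If $j\in S$, consider the effective divisor
$$\Delta=(1-w_{j-1}^S)F_j+\Big(1-\frac{\theta_j}{w_j}\Big)Q_j^S
\sim_{\QQ}(1-2\theta_j)\Lambda_j.$$
By (\ref{compare}), we have
$$\ord_{U_j}(\Delta+\theta_jF_j+\theta_jG_j)
=\mu_j+\Big(1-\frac{\theta_j}{w_j}\Big)x_j^S(U_j)+\frac{\theta_j}{w_j}x_j(U_j)\geq p_j.$$
On the other hand,
$\ord_{\overline{U_{j-1}}}\Delta+2\theta_j\ord_{U_{j-1}}R_j=p_{j-1}$ by construction.
Theorem~\ref{relative} therefore gives
\begin{equation}\label{step2}
p_j-p_{j-1}\leq a_j(A_j-2\theta_j).
\end{equation}

\smallskip
\noindent\emph{The first nontrivial factor.}
Let $i$ be the smallest index with $A_i>0$. For $j<i$ we have $U_j=(V_j)_\infty$, so every
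divisor on $V_j$ has order zero along $U_j$, and $p_j=0$. We write $w=w_i^S$, and we show
that
\begin{equation}\label{step3}
p_i\leq a_i(A_i-1+w).
\end{equation}

The restriction of $\Sigma_i$ to a general fiber of $V_i\to V_{i-1}$ is movable, and $X_i$
is superrigid. Restricting a log resolution to general fibers, we see that all log
discrepancies of $(V_i,\frac1{a_i}\Sigma_i)$ are at least $1$ over a dense open subset of
$V_{i-1}$. As the center of $U_i$ dominates $V_{i-1}$, Proposition~\ref{arcs}(ii) gives
\begin{equation}\label{movable}
\mu_i\leq a_i(A_i-1).
\end{equation}
If the center is $V_i$, then $\mu_i=0$ and this still holds.

This proves (\ref{step3}) when $w=0$. Otherwise, put $G=\frac1wQ_i^S$ and
$g=\ord_{U_i}G$, so that $p_i=(1-w)\mu_i+wg$. If $i\notin S$, then $g\leq a_iA_i$, and
(\ref{step3}) follows from (\ref{movable}). If $i\in S$, we apply Theorem~\ref{relative} to
a general member $F$ of $\Sigma_i$, to $G$, and to $\Delta=(1-2\theta_i)G$. We obtain
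\begin{equation}\label{mixed}
\theta_i\mu_i+(1-\theta_i)g\leq a_i(A_i-2\theta_i)\leq a_i(A_i-\theta_i).
\end{equation}
By (\ref{weights}), the number $\lambda=w/(1-\theta_i)$ is at most $1$. Adding $\lambda$
times (\ref{mixed}) and $1-\lambda$ times (\ref{movable}), we get (\ref{step3}).

Finally, (\ref{step1}), (\ref{step2}), (\ref{step3}) and (\ref{weights}) give
$$\sum_{j=1}^q\frac{p_j-p_{j-1}}{a_j}
\leq A(E)-1+w_i^S-2\sum_{j\in S,\,j>i}\theta_j\leq A(E)-1.$$
In view of (\ref{abel}), this is the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Sigma\subseteq|\sum_ia_iH_i|$ be movable, and order the factors so that
$a_1\geq\cdots\geq a_q$. We have $c(\Sigma)=a_q$, and we may assume that $a_q>0$. Let
$\varphi\colon W\to V$ be a birational morphism, with $W$ smooth and projective. Apply
Theorem~\ref{divisor} to the exceptional divisors $E$ of $\varphi$. We get
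$$K_W+\frac1{a_q}\Sigma_W\sim_{\QQ}
\varphi^*D+\sum_E\Big(A(E)-1-\frac1{a_q}\ord_E\Sigma\Big)E,$$
and the right-hand side is effective. Therefore $c(\Sigma_W)\geq a_q=c(\Sigma)$.
\end{proof}

\begin{thebibliography}{dFEM}

\bibitem[Ch]{cheltsov}
I.~Cheltsov, \emph{Log canonical thresholds on hypersurfaces},
Sb. Math. \textbf{192} (2001), 1241--1257.

\bibitem[CS]{cs}
I.~Cheltsov and C.~Shramov, \emph{Log canonical thresholds of smooth Fano threefolds},
with an appendix by J.-P.~Demailly, Russian Math. Surveys \textbf{63} (2008), 859--958;
numbering as in arXiv:0806.2107.

\bibitem[Co]{corti}
A.~Corti, \emph{Singularities of linear systems and 3-fold birational geometry}, in
Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 259--312.

\bibitem[dF]{defernex}
T.~de Fernex, \emph{Birationally rigid hypersurfaces}, Invent. Math. \textbf{192} (2013),
533--566; erratum, \textbf{203} (2016), 675--680.

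\bibitem[dFEM]{dfem}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical
threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[ELM]{elm}
L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces},
Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EMY]{emy}
L.~Ein, M.~Musta\c{t}\u{a} and T.~Yasuda, \emph{Jet schemes, log discrepancies and
inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[GKZ]{gkz}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and
multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[IM]{im}
V.~A.~Iskovskikh and Yu.~I.~Manin, \emph{Three-dimensional quartics and counterexamples to
the L\"uroth problem}, Mat. Sb. \textbf{86} (1971), 140--166.

\bibitem[La]{lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

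\bibitem[Pu1]{hypersurfaces}
A.~V.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces},
Izv. Math. \textbf{66} (2002), 1243--1269.

\bibitem[Pu2]{products}
A.~V.~Pukhlikov, \emph{Birational geometry of Fano direct products},
Izv. Math. \textbf{69} (2005), 1225--1255; arXiv:math/0405011.

\bibitem[Pu3]{pencils}
A.~V.~Pukhlikov, \emph{Birational geometry of algebraic varieties with a pencil of Fano
complete intersections}, arXiv:math/0511090.

\bibitem[Pu4]{double}
A.~V.~Pukhlikov, \emph{Birational geometry of Fano double covers}, arXiv:0712.0078.

\bibitem[Su]{suzuki}
F.~Suzuki, \emph{Birational rigidity of complete intersections},
Math. Z. \textbf{285} (2017), 479--492.

\bibitem[Zh]{zhuang}
Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of
index one}, with an appendix written jointly with C.~Stibitz,
Duke Math. J. \textbf{169} (2020), 2205--2229.

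\end{thebibliography}

\end{document}
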